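\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\et}{\textit{\'et}}
\newcommand{\set}{\textit{s\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Purity and duality for tame cohomology of curves]
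{A short proof of purity and duality for the tame cohomology of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve over a perfect field $k$ of characteristic $p>0$.
We give short proofs of H\"ubner's purity and Poincar\'e duality theorems for
the tame cohomology of $\Spa(C,k)$. Duality is deduced directly from Serre
duality, without using purity, and it is obtained for all sheaves of
$\F_p$-modules.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$, wild ramification prevents \'etale cohomology with
coefficients in $\F_p$ from satisfying purity. The tame site of \cite{HueAd}
was designed to remove this defect. Fix a smooth curve $C$ over a perfect field
$k$ of characteristic $p>0$, let $\pi\colon X=\Spa(C,k)\to\Spa(k,k)$ be the
associated discretely ringed adic space, and let $\tau$ be the tame or the
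strongly \'etale topology. We write $\nu(s)$ for the logarithmic de Rham
sheaves. The purpose of this note is to reprove the two main results of
H\"ubner's article \cite{HueCur}. The first is purity.

\begin{theorem}\label{purity}
For a closed point $P$ of $C$, with associated closed subspace $x=\Spa(P,P)$ of
$X$, there are canonical isomorphisms
\[
 H^r(x_\tau,\nu(s))\cong H^{r+1}_x(X_\tau,\nu(s+1))\qquad(r,s\in\Z).
\]
\end{theorem}

The second is Poincar\'e duality. In \cite{HueCur} it is stated for
horizontally constructible sheaves. This restriction turns out to be
unnecessary.

\begin{theorem}\label{duality}
Let $\cF$ be any sheaf of $\F_p$-modules on $X_\tau$. Then the trace map induces
a quasi-isomorphism
\[
 \alpha_X(\cF)\colon R\Hom_X(\cF,\nu_X(1))[1]\longrightarrow
 R\Hom_k(R\pi_!\cF,\F_p).
\]
\end{theorem}

The proof of duality in \cite{HueCur} follows Geisser \cite{Gei}. It is a
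d\'evissage to Milne's duality theorem \cite{Mil86}, and it requires purity,
the compatibility of cycle classes with the trace, base change for finite
morphisms, and bounds on cohomological dimension obtained with pseudo-adic
spaces. We use none of these. The points of $X$ with trivial valuation form a
copy of $C$, and this gives a morphism of sites
$\sigma\colon C_{\et}\to X_\tau$. The key observation is that
\[
 \nu_X(1)=R\sigma_*\nu_C(1)
\]
(Section~\ref{trivial-sec}). It follows that both sides of
Theorem~\ref{duality} depend only on the \'etale sheaf $\sigma^*\cF$. Every
\'etale sheaf is a quotient of a sum of sheaves $g_!\F_p$, where $g$ is \'etale
with affine source. For these sheaves the duality is Serre duality, restricted
to the fixed points of Frobenius and of the Cartier operator
(Section~\ref{duality-sec}). Purity is proved separately in
Section~\ref{purity-sec}, without the limit and comparison theorems of
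\cite{HueAd}.

Several ingredients come from earlier work. The identification of the direct
image under a retraction with the inverse image under its section, as in
Proposition~\ref{comparison}(i), is used in \cite{HueBC} and \cite{Kou} for
Temkin's retraction \cite{Tem} onto the Riemann--Zariski points. The \'etale
duality in Proposition~\ref{etale-duality} is known in much greater generality,
see \cite{Den}, \cite{Mos}, \cite{JSS} and \cite{Gei}. We include complete
proofs of both statements. Playing Frobenius against the Cartier operator is an
idea of Serre \cite{Ser58}, developed by Milne \cite{Mil76}. Testing duality on
the sheaves $g_!\F_p$ is familiar from Verdier duality
(\cite{SGA4}, Expos\'e~XVIII). The residue computation in
Proposition~\ref{purity-one} goes back to \cite{Mil86}, \S2. Finally,
H\"ubner's proof of purity has been adapted by L\"uders \cite{Lue}, and Koubaa
\cite{Kou} has proved purity in all dimensions assuming resolution of
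singularities.

\section{Preliminaries}

A \emph{curve} is a smooth separated $k$-scheme of finite type and pure
dimension one. Schemes carry the \'etale topology. Sheaves are sheaves of
$\F_p$-modules, and $R\Hom$ is formed over $\F_p$. We write $M^\varphi$ for the
fixed points of an endomorphism $\varphi$ of $M$.

The objects of the tame site $X_t$ (resp.\ the strongly \'etale site
$X_{\set}$) are the \'etale morphisms $Y\to X$ for which all extensions of
valued residue fields are tame (resp.\ unramified). This means that the
extension of strict henselizations has degree prime to $p$ (resp.\ degree one).
Coverings are the surjective families. Every object is covered by open subspaces
$\Spa(A,A^+)$, where $A$ is discrete, $\Spec A$ is \'etale over $C$, and $A^+$
is the integral closure in $A$ of a finitely generated $k$-algebra
(\cite{HueAd}, \S3). We call these \emph{standard affinoids}. The sheaf
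$\nu_X(s)$ is the pullback of $\nu_C(s)$ along the support map, so its sections
over $\Spa(A,A^+)$ are $\nu_C(s)(\Spec A)$. For a field $L$ we identify
$\Spa(L,L)_\tau$ with $(\Spec L)_{\et}$.

On a curve, $\nu(0)=\F_p$ and $\nu(s)=0$ for $s\ne0,1$. Write $\Omega$ for the
sheaf of $1$-forms and $\kappa$ for the Cartier operator. We have an exact
sequence of \'etale sheaves
\begin{equation}\label{cartier}
 0\to\nu(1)\to\Omega\xrightarrow{1-\kappa}\Omega\to0,
\end{equation}
and, for a local parameter $t$, the formulas
\begin{equation}\label{formula}
 \kappa(a^p\omega)=a\,\kappa(\omega),\qquad
 \kappa\Bigl(\sum_n a_nt^n\,\frac{dt}{t}\Bigr)
 =\sum_n a_{pn}^{1/p}\,t^n\,\frac{dt}{t}
\end{equation}
(\cite{Mil76}, \S1).

Let $Z$ be a projective curve and assume $k$ algebraically closed. Classes in
$H^1(Z,\Omega)$ are represented by finite families of principal parts, and the
sum of the residues defines $\res_Z\colon H^1(Z,\Omega)\to k$. By
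\eqref{formula},
\begin{equation}\label{residue}
 \res_Z(\kappa\xi)^p=\res_Z(\xi).
\end{equation}
We use two classical facts (\cite{Ser88}, Chapter~II, and \cite{Tate}).
\begin{itemize}
\item \emph{Serre duality.} For a divisor $D$, the pairing
$\langle\xi,\omega\rangle=\res_Z(\xi\omega)$ between $H^1(Z,\cO(-D))$ and
$H^0(Z,\Omega(D))$ is perfect.
\item \emph{The trace formula for residues.} For a finite, generically \'etale
morphism of curves $h\colon Z'\to Z$, the trace of forms
$\Tr\colon h_*\Omega_{Z'}\to\Omega_Z$ satisfies
$\res_Z\circ H^1(\Tr)=\res_{Z'}$.
\end{itemize}

\begin{lemma}\label{semilinear}
Let $k$ be algebraically closed and let $M$, $N$ be finite-dimensional
$k$-vector spaces.
\begin{enumerate}
\item[(i)] If $\varphi\colon M\to M$ is $p$-linear or $p^{-1}$-linear, then
$1-\varphi$ is surjective.
\item[(ii)] Let $\varphi\colon M\to M$ be $p$-linear and $\psi\colon N\to N$ be
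$p^{-1}$-linear. A perfect pairing $M\times N\to k$ with
$\langle\varphi m,n\rangle=\langle m,\psi n\rangle^p$ restricts to a perfect
pairing $M^\varphi\times N^\psi\to\F_p$ of finite groups.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M'\oplus M''$ with $\varphi$ bijective on $M'$ and nilpotent on $M''$.
Then $M'$ has a basis $(e_i)$ of fixed vectors (\cite{Mum}, \S14, applied to
$\varphi|_{M'}$ or its inverse). As $a\mapsto a-a^{p^{\pm1}}$ is surjective on
$k$, we get (i). In (ii), $\psi$ fixes the dual basis $(e_i^*)$ of
$(M'')^\perp$ and is nilpotent on $(M')^\perp$. Hence
$M^\varphi=\bigoplus\F_pe_i$ and $N^\psi=\bigoplus\F_pe_i^*$.
\end{proof}

\begin{lemma}\label{affine}
Let $U$ be an affine curve with smooth compactification $\bar U$ and reduced
boundary $D$. Then
\[
 H^0(U,\nu(1))=H^0(\bar U,\Omega(D))^\kappa.
\]
For $n>0$ the group $H^n(U,\nu(1))$ vanishes if $k$ is algebraically closed. In
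general, each of its elements vanishes over a finite extension of $k$.
\end{lemma}

\begin{proof}
By \eqref{formula}, $\kappa$ lowers the order of every pole of order at least
two. This proves the first claim. If $k$ is algebraically closed, $1-\kappa$ is
surjective on $H^0(U,\Omega)$ by Lemma~\ref{semilinear}(i), because this space
is the union of the finite-dimensional $\kappa$-stable subspaces
$H^0(\bar U,\Omega(mD))$, $m\ge1$. Since $\Omega$ has no higher cohomology on
$U$, the vanishing follows from \eqref{cartier}. The last claim holds because
$H^n(U_{\bar k},\nu(1))$ is the colimit of the groups $H^n(U_{k'},\nu(1))$ over
the finite extensions $k'|k$.
\end{proof}

\section{The locus of trivial valuations}\label{trivial-sec}

In this section $C$ is projective, so that $X=\Spa(C,C)$.

For $Y$ in $X_\tau$ let $Y^\circ\subseteq Y$ be the subspace of points with
trivial valuation, equipped with the restriction of $\cO_Y$. For
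$Y=\Spa(A,A^+)$ there is one such point for each prime of $A$, and the rational
subset $\{|a_i|\le|b|\ne0\}$ meets $Y^\circ$ in $\Spec A[1/b]$. So
$Y^\circ=\Spec A$ in this case, and in general $Y^\circ$ is an \'etale
$C$-scheme.

Conversely, let $V$ be an \'etale $C$-scheme. The points of $\Spa(V,V)$ are the
trivial valuations at the points of $V$ and the discrete valuations attached to
its closed points. Hence $\Spa(V,V)\to X$ is strongly \'etale, and
$\Spa(V,V)^\circ=V$.

\begin{lemma}\label{adjoint}
Restriction to $V$ gives a bijection
$\Hom_X(\Spa(V,V),Y)\to\Hom_C(V,Y^\circ)$.
\end{lemma}

\begin{proof}
Take a morphism $V\to Y^\circ$ and an open $\Spec B\subseteq V$ that it sends
into a standard affinoid $\Spa(A,A^+)\subseteq Y$. The ring homomorphism
$A\to B$ is a morphism of pairs $(A,A^+)\to(B,B)$, so it defines an extension to
$\Spa(B,B)$. This extension is the only one. Indeed, every point of $\Spa(B,B)$
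specializes to the trivial valuation at its center, so any extension lands in
$\Spa(A,A^+)$ and is determined by $A\to B$. By uniqueness the local extensions
glue, and the result is a morphism over $X$.
\end{proof}

The functor $V\mapsto\Spa(V,V)$ preserves the final object, fiber products and
coverings. So does $Y\mapsto Y^\circ$: it is a right adjoint, and a valuation on
a finite extension of a trivially valued field is trivial. We obtain morphisms
of sites
\[
 C_{\et}\xrightarrow{\ \sigma\ }X_\tau\xrightarrow{\ \gamma\ }C_{\et},
 \qquad
 \sigma_*\cG(Y)=\cG(Y^\circ),\quad\gamma_*\cF(V)=\cF(\Spa(V,V)),
\]
whose composite is the identity.

\begin{proposition}\label{comparison}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\sigma^*=\gamma_*$, and the counit
$\sigma^*\sigma_*\to\mathrm{id}$ is the identification
$\gamma_*\sigma_*=\mathrm{id}$. In particular, $\gamma_*$ is exact.
\item[(ii)] We have $\nu_X(1)=\sigma_*\nu_C(1)=R\sigma_*\nu_C(1)$.
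\end{enumerate}
\end{proposition}

\begin{proof}
(i) The sheaf $\sigma^*\cF$ is associated with $V\mapsto\varinjlim\cF(Y)$, where
the colimit runs over the pairs $(Y,V\to Y^\circ)$. By Lemma~\ref{adjoint} there
is an initial such pair, namely $(\Spa(V,V),\mathrm{id}_V)$. So this presheaf is
the sheaf $\gamma_*\cF$, and the counit is as claimed.

(ii) The first equality is the description of $\nu_X(1)$ on standard affinoids.
The sheaf $R^n\sigma_*\nu_C(1)$ is associated with
$Y\mapsto H^n(Y^\circ,\nu(1))$. If $n>0$ and $Y$ is a standard affinoid,
Lemma~\ref{affine} shows that each class vanishes on $Y_{k'}$ for some finite
extension $k'|k$. As $k$ is perfect, $Y_{k'}\to Y$ is a strongly \'etale
covering.
\end{proof}

\section{Cohomological purity}\label{purity-sec}

Let $P$ and $x$ be as in Theorem~\ref{purity}. By excision, cohomology with
support in $x$ does not change when $C$ is replaced by its smooth
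compactification. So we assume that $C$ is projective, and we put
$X'=X\smallsetminus x$.

\begin{proposition}\label{purity-zero}
$H^n_x(X_\tau,\F_p)=0$ for all $n$.
\end{proposition}

\begin{proof}
Let $\gamma'\colon X'_\tau\to C_{\et}$ be the restriction of $\gamma$. It
suffices to show that
\[
 \F_p=R\gamma_*\F_p\longrightarrow R\gamma'_*\F_p
\]
is an isomorphism, the equality being Proposition~\ref{comparison}(i). This is
clear away from $P$, so we compute the stalk at $P$.

Let $t$ be a uniformizer at $P$, let $R$ be a strict henselization of
$\cO_{C,P}$, and let $K$ be its fraction field. The ring $R$ is the filtered
union of the rings $B$ of those connected affine \'etale neighborhoods whose
fiber over $P$ is a single point, cut out by $t\in B$. The stalk of
$R^n\gamma'_*\F_p$ is
\[
 \varinjlim_B H^n(W_B,\F_p),\qquad W_B=\Spa(B[1/t],B).
\]
For $n=0$ this is $\F_p$, since $W_B$ is irreducible.

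Let $n>0$ and $\xi\in H^n(W_B,\F_p)$. As $\xi$ is locally zero, it vanishes on
some standard affinoid $Y=\Spa(A,A^+)$ over $W_B$ that has a point $y$ above the
$t$-adic valuation. The strict henselization of $k(y)$ has degree $e$ prime to
$p$ over $K$, with $e=1$ if $\tau=\set$. It is therefore isomorphic to
$K(t^{1/e})$, and we get a morphism of pairs of $B$-algebras
\[
 (A,A^+)\longrightarrow\bigl(K(t^{1/e}),R[t^{1/e}]\bigr).
\]
The algebra $A$ is finitely generated, $A^+$ is integral over a finitely
generated algebra, and the rings $B[t^{1/e}]$ are normal. So for a sufficiently
large neighborhood ring $B'\supseteq B$, which we take to contain the $e$-th
roots of unity, we obtain a morphism
\[
 W:=\Spa\bigl(B'[t^{\pm1/e}],B'[t^{1/e}]\bigr)\longrightarrow Y
\]
over $W_B$. Thus $\xi$ vanishes on $W$. But $W\to W_{B'}$ is a Galois covering
in $X_\tau$ whose group $\mu_e$ has order prime to $p$. By the Hochschild--Serre
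spectral sequence, $H^n(W_{B'},\F_p)\to H^n(W,\F_p)$ is injective. Hence $\xi$
vanishes on $W_{B'}$.
\end{proof}

\begin{proposition}\label{purity-one}
$H^r(x_\tau,\F_p)\cong H^{r+1}_x(X_\tau,\nu(1))$ for all $r$.
\end{proposition}

\begin{proof}
Evaluating Proposition~\ref{comparison}(ii) on $X$ and $X'$ gives
$R\Gamma_x(X_\tau,\nu(1))=R\Gamma_P(C,\nu(1))$. Let $i\colon P\to C$ and
$u\colon C\smallsetminus P\to C$ be the inclusions. As $u$ is affine,
Lemma~\ref{affine} gives $u_*\nu(1)=Ru_*\nu(1)$. So this sheaf has no cohomology
with support in $P$. By \eqref{formula} its sections have at most simple poles,
with residues in $\F_p$, and $dt/t$ is a section with residue $1$. Hence
\[
 0\to\nu(1)\to u_*\nu(1)\xrightarrow{\res}i_*\F_p\to0
\]
is exact, and the boundary map $H^r(P,\F_p)\to H^{r+1}_P(C,\nu(1))$ is
bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{purity}]
On $x$ we have $\nu(s)=0$ for $s\ne0$. The cases $s=-1$ and $s=0$ are the two
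propositions above. For all other $s$ both coefficient sheaves are zero.
\end{proof}

\section{Poincar\'e duality}\label{duality-sec}

\subsection{Construction of the pairing}

Now $C$ is any curve. Let $f\colon\bar C\to\Spec k$ be its smooth
compactification, $\bar\pi\colon\bar X\to\Spa(k,k)$ the associated adic space,
and $j\colon X\to\bar X$ the open immersion. By definition,
$R\pi_!=R\bar\pi_*j_!$. We apply Section~\ref{trivial-sec} to $\bar C$. Since
$\bar\pi=f\circ\gamma$ as morphisms of sites, Proposition~\ref{comparison} gives
\begin{equation}\label{factor}
 R\bar\pi_*=Rf_*\circ\sigma^*,\qquad\sigma^*\nu_{\bar X}(1)=\nu_{\bar C}(1).
\end{equation}

By \eqref{cartier} and Lemma~\ref{semilinear}(i), $H^n(\bar C_{\bar k},\nu(1))$
vanishes for $n\ge2$. The Galois equivariant map
\[
 H^1(\bar C_{\bar k},\nu(1))\to H^1(\bar C_{\bar k},\Omega)
 \xrightarrow{\res}\bar k
\]
takes values in $\F_p$ by \eqref{residue}. This defines the usual trace map
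\[
 \tr\colon R\bar\pi_*\nu_{\bar X}(1)[1]=Rf_*\nu_{\bar C}(1)[1]\to\F_p.
\]
As in \cite{HueCur}, we apply $R\bar\pi_*$ and compose with $\tr$ to obtain
\[
 \alpha_X(\cF)\colon R\Hom_X(\cF,\nu(1))[1]
 =R\Hom_{\bar X}(j_!\cF,\nu(1))[1]\to R\Hom_k(R\pi_!\cF,\F_p).
\]
For an \'etale sheaf $\cG$ on $\bar C$, the same recipe with $Rf_*$ gives
\[
 \beta(\cG)\colon R\Hom_{\bar C}(\cG,\nu(1))[1]\to R\Hom_k(Rf_*\cG,\F_p).
\]

\subsection{Comparison with Serre duality}

\begin{proposition}\label{generators}
If $g\colon U\to\bar C$ is \'etale and $U$ is affine, then $\beta(g_!\F_p)$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
Assume first that $k$ is algebraically closed. Let $u\colon U\to\bar U$ be the
smooth compactification, $D$ its reduced boundary, and $h\colon\bar U\to\bar C$
the finite morphism extending $g$. Then $g_!\F_p=h_*u_!\F_p$. The spaces
\[
 M=H^1(\bar U,\cO(-D)),\qquad N=H^0(\bar U,\Omega(D))
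\]
are in Serre duality. Let $F$ denote the $p$-th power map on $\cO(-D)$ and the
map it induces on $M$. By \eqref{formula} and \eqref{residue} we have
$\langle F\xi,\omega\rangle=\langle\xi,\kappa\omega\rangle^p$. So by
Lemma~\ref{semilinear}(ii) the pairing
\begin{equation}\label{pairing}
 \langle\ ,\ \rangle\colon M^F\times N^\kappa\to\F_p
\end{equation}
is perfect. We identify it with $\beta(g_!\F_p)$.

The source of $\beta(g_!\F_p)$ is $R\Gamma(U,\nu(1))[1]$, which is
$N^\kappa[1]$ by Lemma~\ref{affine}. For the target we use the exact sequence
\[
 0\to u_!\F_p\to\cO(-D)\xrightarrow{1-F}\cO(-D)\to0,
\]
the kernel of the surjection from the Artin--Schreier sequence of $\bar U$ to
that of $D$. As $U$ is affine, $D$ meets every component of $\bar U$, so
$H^0(\bar U,\cO(-D))=0$. Together with Lemma~\ref{semilinear}(i) this gives
\[
 R\Gamma(\bar C,g_!\F_p)=R\Gamma(\bar U,u_!\F_p)=M^F[-1].
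\]

A form $\omega\in N^\kappa$ corresponds by adjunction to a homomorphism
$g_!\F_p\to\nu(1)\subseteq\Omega_{\bar C}$. This homomorphism equals the
composite
\[
 h_*u_!\F_p\to h_*\cO(-D)\xrightarrow{\ \omega\ }h_*\Omega_{\bar U}
 \xrightarrow{\Tr}\Omega_{\bar C}.
\]
Indeed, as $\Omega_{\bar C}$ is locally free, it suffices to compare the two
maps at the geometric generic points. There both send $(a_i)$ to
$\sum a_i\omega_i$, where the $\omega_i$ are the values of $\omega$ on the
sheets of $g$. By the trace formula for residues, $\beta(g_!\F_p)$ therefore
sends $\omega$ to the linear form
\[
 \xi\longmapsto\res_{\bar C}\bigl(\Tr(\xi\omega)\bigr)
 =\res_{\bar U}(\xi\omega)=\langle\xi,\omega\rangle
\]
on $M^F$. Since \eqref{pairing} is perfect, this settles the case $k=\bar k$.

For general $k$, the map $\beta(g_!\F_p)$ is obtained by applying
$R\Gamma(\Spec k,-)$ to its sheaf version
\[
 R(fg)_*\nu(1)[1]=Rf_*R\underline{\Hom}(g_!\F_p,\nu(1))[1]
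 \longrightarrow R\underline{\Hom}(Rf_*g_!\F_p,\F_p).
\]
We have just seen that $Rf_*g_!\F_p$ is a finite Galois module placed in degree
one, so dualizing it commutes with taking the stalk at $\bar k$. The stalk of
the displayed morphism is thus the quasi-isomorphism established above.
\end{proof}

\subsection{Proof of Poincar\'e duality}

\begin{proposition}\label{etale-duality}
The map $\beta(\cG)$ is a quasi-isomorphism for every sheaf $\cG$ on
$\bar C_{\et}$.
\end{proposition}

\begin{proof}
Write $\beta^n\colon S^n\to T^n$ for the induced morphism of contravariant
$\delta$-functors. Both sides vanish for $n<-2$, because $\bar C_{\bar k}$ has
cohomological dimension at most two (\cite{Mil80}, VI, Theorem~1.1). Both turn
direct sums into products, because \'etale cohomology of noetherian schemes
commutes with direct sums.

A sheaf $\cG$ is generated by its sections over affine objects. So there is an
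exact sequence $0\to\cK\to\cE\to\cG\to0$ in which $\cE$ is a direct sum of
sheaves $g_!\F_p$ as in Proposition~\ref{generators}. Then $\beta^n(\cE)$ is
bijective for all $n$. Assume by induction that $\beta^{n-1}$ is bijective for
all sheaves, and compare the exact sequence
\[
 S^{n-1}(\cE)\to S^{n-1}(\cK)\to S^n(\cG)\to S^n(\cE)\to S^n(\cK)
\]
with its analogue for $T$. The first four terms show that $\beta^n(\cG)$ is
injective. As $\cG$ was arbitrary, $\beta^n(\cK)$ is injective too. Now
$\beta^n(\cG)$ is bijective by the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
By \eqref{factor}, $\alpha_X(\cF)$ is the composite of
\[
 \sigma^*\colon R\Hom_{\bar X}(j_!\cF,\nu_{\bar X}(1))[1]\longrightarrow
 R\Hom_{\bar C}(\sigma^*j_!\cF,\nu_{\bar C}(1))[1]
\]
and $\beta(\sigma^*j_!\cF)$. By Proposition~\ref{comparison}, the first map is
the adjunction isomorphism for $\sigma^*$ and $R\sigma_*$. The second is a
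quasi-isomorphism by Proposition~\ref{etale-duality}.
\end{proof}

\begin{corollary}
If $k$ is algebraically closed, then
\[
 \Ext^{1-n}_X(\cF,\nu_X(1))\cong\Hom(H^n_c(X_\tau,\cF),\F_p)
\]
for every sheaf $\cF$ on $X_\tau$ and every $n$. If $\cF$ is horizontally
constructible, this is a perfect duality of finite groups.
\end{corollary}

\begin{proof}
The isomorphism is obtained by taking cohomology in Theorem~\ref{duality}. A
horizontally constructible sheaf has finite stalks and is locally constant on
$\Spa(V,k)$ for a dense open $V\subseteq C$. So $\sigma^*j_!\cF$ is
constructible, and $H^n_c(X_\tau,\cF)=H^n(\bar C,\sigma^*j_!\cF)$ is finite
because $\bar C$ is proper (\cite{SGA4}, Expos\'e~XIV, Corollaire~1.2).
\end{proof}

\begin{remark}
The restriction on ramification was used only in
Proposition~\ref{purity-zero}. The proofs of Proposition~\ref{purity-one} and
Theorem~\ref{duality} apply unchanged to the \'etale site of $X$.
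\end{remark}

\begin{thebibliography}{SGA4}

\bibitem[Den87]{Den}
C.~Deninger, \emph{Duality in the \'etale cohomology of one-dimensional proper
schemes and generalizations}, Math. Ann. \textbf{277} (1987).

\bibitem[Gei10]{Gei}
T.~Geisser, \emph{Duality via cycle complexes}, Ann. of Math. \textbf{172}
(2010).

\bibitem[H\"ub19]{HueCur}
K.~H\"ubner, \emph{Tame and strongly \'etale cohomology of curves},
arXiv:1911.05595.

\bibitem[H\"ub21]{HueAd}
K.~H\"ubner, \emph{The adic tame site}, Doc. Math. \textbf{26} (2021),
arXiv:1801.04776.

\bibitem[H\"ub25]{HueBC}
K.~H\"ubner, \emph{Tame proper base change for discretely ringed adic spaces},
arXiv:2503.13312.

\bibitem[JSS14]{JSS}
U.~Jannsen, S.~Saito and K.~Sato, \emph{\'Etale duality for constructible
sheaves on arithmetic schemes}, J. Reine Angew. Math. \textbf{688} (2014).

\bibitem[Kou24]{Kou}
A.~Koubaa, \emph{Purity in the tame cohomology}, arXiv:2408.02542.

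\bibitem[L\"ud24]{Lue}
M.~L\"uders, \emph{$p$-adic tame Tate twists}, arXiv:2407.07979.

\bibitem[Mil76]{Mil76}
J.~S.~Milne, \emph{Duality in the flat cohomology of a surface}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem[Mil80]{Mil80}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Mil86]{Mil86}
J.~S.~Milne, \emph{Values of zeta functions of varieties over finite fields},
Amer. J. Math. \textbf{108} (1986).

\bibitem[Mos99]{Mos}
T.~Moser, \emph{A duality theorem for \'etale $p$-torsion sheaves on complete
varieties over a finite field}, Compositio Math. \textbf{117} (1999).

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ser58]{Ser58}
J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica,
Mexico City, 1958.

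\bibitem[Ser88]{Ser88}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Graduate Texts in
Mathematics 117, Springer, 1988.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas}, Lecture Notes in Mathematics 269, 270, 305,
Springer, 1972--1973.

\bibitem[Tat68]{Tate}
J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{1} (1968).

\bibitem[Tem11]{Tem}
M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math.
\textbf{185} (2011).

\end{thebibliography}

\end{document}
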